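\documentclass{article}
\usepackage{amssymb,amsmath}

\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\fP{{\mathfrak P}}
\def\fQ{{\mathfrak Q}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fr{{\mathfrak r}}
\def\cU{{\cal U}}
\def\cV{{\cal V}}
\def\cT{{\cal T}}
\def\bd{{\curlyvee}}
\def\Pol{{\rm Pol}_{\R^*}}
\def\Polb{{\rm Pol}^\bd}
\def\Gms{{\rm Gms}}
\def\PB{{\rm PB}}
\def\Dom{{\rm Dom}}
\def\Im{{\rm Im}}
\def\new{{\rm new}}
\def\one{{\bf 1}}
\def\qed{\hfill$\square$}
\def\sub#1{\medskip{\bf #1}}
\def\sect#1{\bigskip{\large\bf #1}\nopagebreak}

\begin{document}

\begin{center}
{\Large\bf Matching summation and marked Poisson processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\sc Abstract.}
{\footnotesize
Neretin constructed a functor from polymorphisms of spaces with
$\sigma$-finite measure to $\R^*$-polymorphisms of spaces of Poisson
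configurations. It is defined by a sum over matchings for finite
spaces, and by an inverse limit in general. We give a short proof of
his theorems. A polymorphism $\fP$ is a measure on triples $(m,n,x)$.
Take a Poisson configuration with intensity $\fP$, and record its
points $m$, its points $n$, and the normalized product of its numbers
$x$. The joint law of these three objects is the value of the functor
at $\fP$. The product formula then follows, for all spaces at once,
from the marking theorem for Poisson processes.}

\sub{0.0. Notation and terminology.}
A {\it space with measure} is a standard Borel space with a
$\sigma$-finite measure. Atoms are allowed, and the total mass may be
finite or infinite. Sets and maps are Borel. We write $\R^*$ for the
group of positive reals under multiplication, $*$ for convolution on
this group, and $\delta_a$ for the unit mass at $a$. The space of
configurations on $(M,\mu)$ is $\Omega(M)$, and $\pi_\mu$ is the Poisson
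measure on it (see 2.1).

\sub{0.1. The extension problem for Poisson measures.}
Let $q$ be a bijection of $M$ leaving $\mu$ quasiinvariant. Its
derivative $q'$ is defined by $\mu(qA)=\int_Aq'\,d\mu$. The bijections
with $q'-1\in L^1(\mu)$ form a group $\Gms_\infty(M)$. This group acts on
$\Omega(M)$ and leaves $\pi_\mu$ quasiinvariant, see \cite{VGG},
\cite[X.4]{Nerb}.

Neretin \cite{Ner} extended this action to a category of spreading
maps, the $\bd$-polymorphisms. With each of them he associated a
measure $\omega(\fP)$ on $\Omega(M)\times\Omega(N)\times\R^*$. His
Theorems A and B say that these measures are $\R^*$-polymorphisms,
that they agree with passage to finite quotients, that they extend the
action of the group, and that
$$\omega(\fQ)\,\omega(\fP)=\omega(\fQ\fP).$$

\sub{0.2. Earlier proofs.}
For finite spaces, two arguments are outlined in \cite[3.9]{Ner}. One
uses multiplication of double cosets and needs an explicit evaluation
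of a map between double coset spaces. An abstract extension theorem of
this kind appeared later in \cite{Ner23}. The other compares the
matching sums with matrix elements of the operators
$f(z)\mapsto f(Az+b)e^{\langle c,z\rangle}$ on entire functions, and
transfers the resulting series identities to measures by the Mellin
transform. General spaces are then reached through the Approximation
Theorem for categories \cite[Theorem 8.1.10]{Nerb}. I know of no other
proof.

\sub{0.3. The result of the paper.}
We prove both theorems in full from a direct description of
$\omega(\fP)$, formula (6). The product formula is obtained by reading
one marked Poisson configuration in two ways (3.4). This needs no
double cosets, operators or series identities, and no reduction to
finite spaces. The inverse limit of \cite{Ner} exists because all its
terms are images of the single measure (6). No statement of \cite{Ner}
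is used.

\sub{0.4. Sources of the method.}
When $x\equiv1$, our construction is the {\it Poissonian joining} of
Derriennic, Fr\c aczek, Lema\'nczyk, Parreau \cite{DFLP} and Roy
\cite[Section 4]{Roy}. They describe its Markov operator as a second
quantization, which gives the product rule in that case. The fact that
independent motion of points preserves the Poisson property goes back
to Doob \cite{Doob}; for motion with death and immigration, see
Surgailis \cite{Sur}. The density formula of Lemma 3 is classical, see
\cite{DKR} and its references. Various equivalent definitions of the
product of $\R^*$-polymorphisms are studied in \cite{Ner11}. What we add
is to carry the Radon--Nikodym derivative as a third coordinate of the
Poisson points, and to show that this yields Neretin's functor with
all its properties.

\sub{0.5. Structure of the paper.}
Section 1 defines polymorphisms and their product. Section 2 lists the
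textbook facts on Poisson measures that we need. The theorems are
stated and proved in Section 3.

\sect{1. Polymorphisms}

\sub{1.1. Definitions.}
Put $M^\bd=M\cup\{\infty\}$, where $\infty$ is an extra point. A {\it
$\bd$-polymorphism} from $(M,\mu)$ to $(N,\nu)$ is a measure $\fP$ on
$M^\bd\times N^\bd\times\R^*$, with coordinates $(m,n,x)$, such that

\smallskip

(i) $\fP\{m\in A\}=\mu(A)$ for all $A\subset M$;

(ii) $\int_{\{n\in B\}}x\,d\fP=\nu(B)$ for all $B\subset N$;

(iii) $\int|x-1|\,d\fP<\infty$.

\smallskip

\noindent
We write $\fP\in\Polb(M,N)$. The mass at $(\infty,\infty,1)$ plays no
role, either here or in the functor of \cite{Ner}, and {\it we always
delete this point}. Then $\fP$ is $\sigma$-finite by (i)--(iii). Set
$$h(\fP)=\exp\Bigl\{-\int(x-1)\,d\fP\Bigr\}.$$
For $A\subset M^\bd$, $B\subset N^\bd$, let $\fp[A,B]$ be the projection
to $\R^*$ of the part of $\fP$ over $A\times B$. For finite spaces,
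$\fP$ is thus a matrix of measures $\fp_{ij}=\fp[\{i\},\{j\}]$.

If $\mu$, $\nu$ are probability measures and $\fP$ is carried by
$M\times N\times\R^*$, then $\fP$ is called an {\it
$\R^*$-polymorphism}, and we write $\fP\in\Pol(M,N)$. Here (iii)
follows from (i) and (ii).

\smallskip

{\sc Example.} An element $q\in\Gms_\infty(M)$ gives the polymorphism
$\fP_q$, the image of $\mu$ under $m\mapsto(m,qm,q'(m))$.

\smallskip

{\sc Remark.} For finite spaces, (i)--(iii) are the conditions
(12)--(14) of \cite{Ner}. In general, \cite[2.8]{Ner} has a finiteness
condition on blocks in place of (iii); for infinite $\mu$ it has to be
read locally, in view of (i). Condition (iii) is necessary for the
finite quotients of $\fP$ (see 3.2) to be polymorphisms. So we cover
every $\fP$ for which Theorem B of \cite{Ner} makes sense.

\sub{1.2. The product.}
Let $\fP\in\Polb(M,N)$ and $\fQ\in\Polb(N,K)$, the coordinates for
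$\fQ$ being $(n,k,y)$. By (i) and disintegration,
\begin{equation}
\fQ=\nu(dn)\,\fQ_n(dk,dy)+\fQ^\new,
\end{equation}
where the $\fQ_n$, $n\in N$, are probability measures on
$K^\bd\times\R^*$, and $\fQ^\new$ is the part of $\fQ$ over $n=\infty$.
Put also $\fQ_\infty=\delta_{(\infty,1)}$. The product $\fQ\fP$ is given by
\begin{equation}
\int F\,d(\fQ\fP)=\iint F(m,k,xy)\,d\fQ_n(k,y)\,d\fP(m,n,x)
+\int F(\infty,k,y)\,d\fQ^\new
\end{equation}
for $F\ge0$ with $F(\infty,\infty,1)=0$. By (ii), $\nu(B)=0$ implies
$\fP\{n\in B\}=0$, so the choice of the versions $\fQ_n$ does not matter.

For $\R^*$-polymorphisms, (2) says: choose $(m,n,x)$ with law $\fP$,
then choose $(k,y)$ with law $\fQ_n$; the triple $(m,k,xy)$ has law
$\fQ\fP$.

\smallskip

{\sc Lemma 1.} {\it We have $\fQ\fP\in\Polb(M,K)$ and
$h(\fQ\fP)=h(\fP)\,h(\fQ)$.}

\smallskip

{\sc Proof.} Condition (i) is clear. Let $G(k,y)$ be nonnegative or
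$\fQ$-integrable, with $G(\infty,1)=0$. By (ii) for $\fP$ and by (1),
$$\iint x\,G(k,y)\,d\fQ_n\,d\fP+\int G\,d\fQ^\new=\int G\,d\fQ.$$
The choice $G=y\one_C(k)$, $C\subset K$, gives (ii). Since
$xy-1=(x-1)+x(y-1)$, the choice $G=|y-1|$ gives (iii), and then
$G=y-1$ gives the formula for $h$. \qed

\sub{1.3. Comparison with the matrix definition.}
This subsection only checks that (2) is the product used in
\cite{Ner}. Let $A$ be either $\{\infty\}$ or a subset of $M$ of finite
measure, and choose $C\subset K^\bd$ in the same way. By (2), the entry
$[A,C]$ of $\fQ\fP$ is the sum of the measure $\fr$ defined by
\begin{equation}
\int\theta\,d\fr=\int_{\{m\in A,\,n\in N\}}
\Bigl(\int_{\{k\in C\}}\theta(xy)\,d\fQ_n\Bigr)d\fP,
\end{equation}
of $\fp[A,\{\infty\}]$ if $C=\{\infty\}$, and of $\fq[\{\infty\},C]$ if
$A=\{\infty\}$. The matrix rule of \cite[(10), (15)]{Ner} has the same
two extra terms. In place of $\fr$ it has the limit of
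\begin{equation}
\fr_l=\sum_{B\in\cT_l}\nu(B)^{-1}\,\fp[A,B]*\fq[B,C],
\end{equation}
see \cite[1.8, 2.8]{Ner}. Here $\cT_1,\cT_2,\dots$ are successively
finer countable partitions of $N$ into cells of finite measure, which
together generate the Borel sets; null cells are omitted. For countable
$N$ partitioned into points, (4) is plainly equal to $\fr$. The entries
over cells $A$, $C$ of generating partitions determine a polymorphism,
so the next lemma identifies the two products in general.

\smallskip

{\sc Lemma 2.} {\it Let $\theta$ be continuous and $|\theta(z)|\le1+z$.
If $A=C=\{\infty\}$, assume that $|\theta(z)|\le|z-1|$. Then
$\int\theta\,d\fr_l\to\int\theta\,d\fr$.}

\smallskip

{\sc Proof.} Let $E_l$ denote averaging in $n$ over the cells of
$\cT_l$. Then $\int\theta\,d\fr_l$ is (3) with $\fQ_n$ replaced by
$E_l\fQ_n$. Apply the martingale convergence theorem, on each cell of
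$\cT_1$, to the functions
$n\mapsto\int_{\{k\in C\}}(1+y)u(y)\,d\fQ_n$, where $u$ runs over a
countable family of bounded continuous functions determining weak
convergence. It follows that, for almost every $n$, the inner integrals
in (3) converge for all $x$.

The inequalities $1+z\le2+|z-1|$ and $1+z\le2z+|z-1|$ show that these
inner integrals are bounded in absolute value by
$$2\cdot\one_{A\cap M}(m)+|x-1|+x\,E_lH(n),\qquad
H(n)=\int\bigl(2y\one_{C\cap K}(k)+|y-1|\bigr)\,d\fQ_n.$$
By (ii) and (iii) for $\fQ$, we have $H\in L^1(\nu)$, so $E_lH\to H$ in
$L^1(\nu)$. By (i)--(iii) for $\fP$, the bounds therefore converge in
$L^1(\fP)$, and we may pass to the limit in the outer integral. \qed

\sect{2. Poisson configurations}

\sub{2.1. The Poisson measure.}
A {\it configuration} $\eta$ on $(X,\lambda)$ is an unordered, at most
countable family of points of $X$, possibly with repetitions. The
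counts $\eta(A)$, $A\subset X$, generate the $\sigma$-algebra of
$\Omega(X)$. A random configuration is {\it Poisson with intensity
$\lambda$}, or has law $\pi_\lambda$, if its counts in disjoint sets are
independent Poisson variables with means $\lambda(A)$.

Fix a countable partition of $X$ into sets of finite measure. The
configurations that are finite on each of them form a standard Borel
space of full measure, and their points can be enumerated measurably.
(In \cite{Ner} every configuration also contains $\infty$ infinitely
often. We omit these points, which carry no information.)

\sub{2.2. Three operations.}
Let $\eta$ be Poisson with intensity $\lambda$. We use the following
facts \cite[Theorems 3.3, 5.1, 5.2, 5.6]{LP}.

\smallskip

{\it Mapping.} Let $X_0\subset X$ and $\rho:X_0\to Y$. The points
$\rho(z)$, $z\in\eta\cap X_0$, form a Poisson configuration whose
intensity is the image of $\lambda|_{X_0}$.

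{\it Superposition.} The union of two independent Poisson
configurations is Poisson, and the intensities add. Conversely, the
parts of $\eta$ in disjoint sets are independent Poisson configurations.

{\it Marking.} Let $\gamma_z$ be probability measures on $Y$ depending
measurably on $z\in X$. Given $\eta$, attach to its points $z$
independent marks $w$ with laws $\gamma_z$; repeated points are marked
separately. Then the pairs $(z,w)$ form a Poisson configuration with
intensity $\lambda(dz)\gamma_z(dw)$.

\sub{2.3. Products over a configuration.}
We include the usual proof of the following classical formulas.

\smallskip

{\sc Lemma 3.} {\it Let $f$ be a complex function with
$f-1\in L^1(\lambda)$. Then $\Pi_f(\eta)=\prod_{z\in\eta}f(z)$ converges
absolutely almost surely, and
\begin{equation}
\int\Pi_f\,d\pi_\lambda=\exp\int(f-1)\,d\lambda.
\end{equation}
If $f>0$, then $0<\Pi_f<\infty$ almost surely, and
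$e^{-\int(f-1)\,d\lambda}\,\Pi_f\cdot\pi_\lambda=\pi_{f\lambda}$.}

\smallskip

{\sc Proof.} The sum $\sum_{z\in\eta}|f(z)-1|$ has finite mean. This
gives convergence and positivity. For finite $\lambda$, the left side
of (5) is $e^{-\lambda(X)}\sum_r(\int f\,d\lambda)^r/r!$, as required. In
general, exhaust $X$ by sets of finite measure. Monotone convergence
gives (5) for $1+|f-1|$, and dominated convergence, with majorant
$\Pi_{1+|f-1|}$, gives it for $f$.

Let $f>0$. Take disjoint sets $A_1,\dots,A_r$ of finite
$f\lambda$-measure. Let $g=u_j\in(0,1]$ on $A_j$ and $g=1$ elsewhere.
By (5) for $fg$,
$$e^{-\int(f-1)\,d\lambda}\int\prod_ju_j^{\eta(A_j)}\,\Pi_f\,d\pi_\lambda
=\exp\sum_j(u_j-1)\int_{A_j}f\,d\lambda.$$
This is the generating function of the counts under $\pi_{f\lambda}$.
\qed

\sect{3. The functor}

\sub{3.1. The construction.}
Let $\fP\in\Polb(M,N)$, and let $\eta=\{(m_a,n_a,x_a)\}$ be a Poisson
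configuration with intensity $\fP$. Put
$$\phi=\{m_a:\ m_a\ne\infty\},\qquad
\psi=\{n_a:\ n_a\ne\infty\},\qquad
t=h(\fP)\prod_ax_a.$$
By (iii) and Lemma 3, $t\in\R^*$ almost surely. We define
\begin{equation}
\omega(\fP)=\text{the law of $(\phi,\psi,t)$ on }
\Omega(M)\times\Omega(N)\times\R^*.
\end{equation}

\sub{3.2. The theorems.}
First let $M$, $N$ be finite. Write configurations as maps
$\phi:S\to M$, $\psi:T\to N$ of finite sets, with multiplicities
$p_i=|\phi^{-1}(i)|$ and $q_j=|\psi^{-1}(j)|$. Let $\PB(S,T)$ be the set of
{\it matchings}, that is, of bijections from a subset of $S$ onto a
subset of $T$. Put
$$I=(M^\bd\times N^\bd)\setminus\{(\infty,\infty)\},\qquad
c=\exp\Bigl\{-\sum_{(i,j)\in I}\fp_{ij}(\R^*)\Bigr\}.$$
These masses are finite by (i)--(iii), since $1\le x+|x-1|$. The {\it
normed exponent} $\exp_\circ[\fp_{\infty\infty}]$ is the probability
measure on $\R^*$ whose integral of $x^w$ equals
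$\exp\int(x^w-1)\,d\fp_{\infty\infty}$ for all purely imaginary $w$.
Neretin's matching sum \cite[(18)]{Ner} is
\begin{multline}
\omega_{\phi\psi}=\frac{c}{\prod p_i!\,\prod q_j!}\;
\delta_{h(\fP)}*\exp_\circ[\fp_{\infty\infty}]\,*\\
*\sum_{\sigma\in\PB(S,T)}\;
\prod_{s\in\Dom\,\sigma}\fp_{\phi(s),\psi(\sigma s)}*
\prod_{s\notin\Dom\,\sigma}\fp_{\phi(s),\infty}*
\prod_{s'\notin\Im\,\sigma}\fp_{\infty,\psi(s')},
\end{multline}
where products of measures are convolutions.

\smallskip

{\sc Theorem A} (Neretin). {\it Let $M$, $N$, $K$ be finite,
$\fP\in\Polb(M,N)$, and $\fQ\in\Polb(N,K)$.

{\rm a)} The measures {\rm(7)} are the matrix entries of $\omega(\fP)$,
and $\omega(\fP)$ belongs to $\Pol(\Omega(M),\Omega(N))$.

{\rm b)} $\omega(\fQ)\,\omega(\fP)=\omega(\fQ\fP)$.}

\smallskip

For general $M$, a {\it good partition} $\cU$ of $M^\bd$ consists of
finitely many subsets of $M$ of finite measure, called {\it finite
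cells}, and one cell containing $\infty$. Collapsing each cell to a
point gives a finite space, with the last cell as its point $\infty$.
For good partitions $\cU$ of $M^\bd$ and $\cV$ of $N^\bd$, let
$\fP^\downarrow_{\cU,\cV}$ be the image of $\fP$ under collapsing. It
satisfies (i)--(iii) and has the same $h$ as $\fP$. A sequence of
successively finer good partitions is {\it approximative} if its finite
cells exhaust $M$ and generate the Borel sets of $M$.

\smallskip

{\sc Theorem B} (Neretin). {\it Let $M$, $N$, $K$ be arbitrary,
$\fP\in\Polb(M,N)$, and $\fQ\in\Polb(N,K)$.

{\rm a)} For any approximative sequences $\cU_l$, $\cV_l$, the measures
$\omega(\fP^\downarrow_{\cU_l,\cV_l})$ form a projective system. Its
inverse limit is $\omega(\fP)$, and so is the same for all such
sequences. It belongs to $\Pol(\Omega(M),\Omega(N))$.

{\rm b)} $\omega(\fQ)\,\omega(\fP)=\omega(\fQ\fP)$.

{\rm c)} For $q\in\Gms_\infty(M)$, the measure $\omega(\fP_q)$ is the
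$\R^*$-polymorphism of the transformation $\phi\mapsto q\phi$ of
$\Omega(M)$.}

\smallskip

In \cite{Ner}, formula (7) and the inverse limit serve as the definition
of $\omega$. The two parts a) show that (6) is the same object.

\sub{3.3. The marginals.}
By mapping and (i), $\phi$ has law $\pi_\mu$. Lemma 3 with $f=x$ gives
$t\cdot\pi_\fP=\pi_{x\fP}$. Under the latter measure, $\psi$ has law
$\pi_\nu$, by mapping and (ii). Hence
$\omega(\fP)\in\Pol(\Omega(M),\Omega(N))$.

Since $t>0$, it also follows that the law of $\psi$ under $\pi_\fP$ has
the same null sets as $\pi_\nu$.

\sub{3.4. The product formula.}
Given $\psi\in\Omega(N)$, perform the following random step. Attach to
its points $n$ independent marks $(k,y)$ with laws $\fQ_n$, and add an
independent Poisson configuration $\zeta$ of triples $(\infty,k,y)$ with
intensity $\fQ^\new$. Let $\chi$ consist of all the resulting points
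$k\ne\infty$, and let $u=h(\fQ)\prod y$, the product running over all
marks and all points of $\zeta$. (Put $u=1$ if it does not converge
absolutely.) Denote the law of $(\chi,u)$ by $W_\psi$.

If $\psi$ has law $\pi_\nu$, then by marking, superposition and (1), the
triples $(n,k,y)$ form a Poisson configuration with intensity $\fQ$.
Hence $\prod y$ converges absolutely almost surely, and
$$\omega(\fQ)=\pi_\nu(d\psi)\,W_\psi(d\chi,du).$$
Thus the $W_\psi$ are the conditional measures of $\omega(\fQ)$. By 3.3,
the exceptional $\psi$ are negligible for $\omega(\fP)$ as well.

Now take $\eta$, $\phi$, $\psi$, $t$ as in 3.1. Attach to the points
$(m,n,x)$ of $\eta$ independent marks $(k,y)$ with laws $\fQ_n$, and take
an independent $\zeta$ as above. Form $\chi$ and $u$ from the marks and
$\zeta$. We compute the law of $(\phi,\chi,tu)$ in two ways.

First, points with $n=\infty$ receive the mark $(\infty,1)$, which
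affects neither $\chi$ nor $u$. So, given $\eta$, the pair $(\chi,u)$ has
law $W_\psi$. By the definition of the product, $(\phi,\chi,tu)$ has law
$\omega(\fQ)\,\omega(\fP)$.

Second, by marking, mapping, superposition and (2), the triples
$(m,k,xy)$ together with $\zeta$ form a Poisson configuration with
intensity $\fQ\fP$. Apply 3.1 to it. Its first coordinates give $\phi$,
its second coordinates give $\chi$, and by Lemma 1 its third coordinates
give
$$h(\fQ\fP)\prod_\eta xy\,\prod_\zeta y=tu.$$
So $(\phi,\chi,tu)$ has law $\omega(\fQ\fP)$. This proves A.b and B.b.
\qed

\sub{3.5. The matching sum.}
Let $M$, $N$ be finite. The parts of $\eta$ over the different pairs
$(i,j)$ are independent. The part over $(\infty,\infty)$ affects only
$t$. Its product of $x$'s has law $\exp_\circ[\fp_{\infty\infty}]$, by (5)
with $f=x^w$; note that $|x^w-1|\le{\rm const}\cdot|x-1|$ for purely
imaginary $w$.

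For $(i,j)\in I$, the probability that the part over $(i,j)$ has $r$
points and that their product lies in $D\subset\R^*$ is
$e^{-\fp_{ij}(\R^*)}\,\fp_{ij}^{*r}(D)/r!$. Hence the entry of
$\omega(\fP)$ at $(\phi,\psi)$ is
\begin{equation}
c\;\delta_{h(\fP)}*\exp_\circ[\fp_{\infty\infty}]*
\sum_{(r_{ij})}\ \prod_{(i,j)\in I}\frac{\fp_{ij}^{*r_{ij}}}{r_{ij}!}.
\end{equation}
The sum runs over arrays of nonnegative integers with row sums $p_i$
for $i\in M$ and column sums $q_j$ for $j\in N$.

Each matching has such an array as its type: $r_{ij}$ counts the
matched pairs over $(i,j)$, while $r_{i\infty}$ and $r_{\infty j}$ count
the unmatched points over $i$ and $j$. Its term in (7) is
$\prod\fp_{ij}^{*r_{ij}}$. Every array occurs. The permutations of $S$ and
$T$ preserving $\phi$ and $\psi$ act transitively on the matchings of a
given type, with stabilizers of order $\prod r_{ij}!$. So there are
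$\prod p_i!\prod q_j!/\prod r_{ij}!$ such matchings, and (8) equals (7).
Together with 3.3, this proves A.a. \qed

\sub{3.6. The inverse limit.}
Collapse the cells of $\cU_l$ and $\cV_l$. By mapping, $\eta$ becomes a
Poisson configuration with intensity $\fP^\downarrow_{\cU_l,\cV_l}$. The
configurations $\phi$, $\psi$ are replaced by their counts in the finite
cells, and $t$ does not change. Therefore the measures
$\omega(\fP^\downarrow_{\cU_l,\cV_l})$ are the images of $\omega(\fP)$ under
compatible projections, and they form a projective system.

The finite cells of all the $\cU_l$, with the empty set, form a
generating family closed under intersection, and $M$ is a disjoint
union of some of them. Discard the null set of configurations that are
infinite on some finite cell. By the monotone class theorem, applied
within each cell of this union, every count $\phi(A)$ is then measurable
with respect to the counts in finite cells. The same holds for $\psi$.
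Thus the projections generate the $\sigma$-algebra of
$\Omega(M)\times\Omega(N)\times\R^*$, and $\omega(\fP)$ is the inverse limit
of its images. Together with 3.3, this proves B.a. \qed

\sub{3.7. The group.}
For $\fP=\fP_q$, we can take $\eta=\{(m,qm,q'(m)):m\in\phi\}$, where $\phi$
has law $\pi_\mu$. Then $\psi=q\phi$ and
$$t=t(\phi)=\exp\Bigl\{-\int_M(q'-1)\,d\mu\Bigr\}\prod_{m\in\phi}q'(m).$$
By 3.3, the map $\phi\mapsto q\phi$ sends $t\cdot\pi_\mu$ to $\pi_\mu$. So it
leaves $\pi_\mu$ quasiinvariant and has derivative $t(\phi)$. The law of
$(\phi,q\phi,t(\phi))$ is by definition its $\R^*$-polymorphism. This
proves B.c. In particular, $\omega$ sends identity morphisms to identity
morphisms. \qed

\end{document}
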